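\documentclass[final,3p,times,12pt]{elsarticle}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\A}{\mathcal A}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\begin{frontmatter}

\title{There are infinitely many cubic partial cubes that do not come from simplicial pseudoline arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every simplicial arrangement of lines or pseudolines gives a cubic graph that embeds isometrically into a hypercube. Eppstein asked in 2006 whether infinitely many cubic partial cubes are not of this form. We answer this affirmatively: for every odd $k\geq 3$ we construct two such graphs, of orders $2k(k+2)$ and $2k(k+3)$. The proof uses Marc's traverses of isometric cycles as certificates of isometry. We also answer a second question of Eppstein, by showing that his sufficient condition for two zonotopal tilings to glue into a partial cube is necessary.
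\end{abstract}
\end{frontmatter}

\section{Introduction}

A partial cube is a graph whose vertices can be represented by sets so that the distance between two vertices is the size of the symmetric difference of their sets. Trees, median graphs and tope graphs of oriented matroids all have this property. We refer to \cite{HIK} for the general theory and to \cite{OM} for oriented matroids.

Although partial cubes are abundant, regular ones are scarce, and their classification is unresolved already in degree three. The early searches \cite{BKL,BKLM} produced only sporadic cubic examples besides the prisms over even cycles. Klav\v{z}ar and Shpectorov \cite{KS} organized the known examples into tribes, whose members are related by expansions and contractions, and found further ones by computing several tribes. Classifications have since been obtained under additional assumptions, namely for cubic vertex-transitive partial cubes \cite{MarcVT} and for regular partial cubes whose convex cycles have equal length \cite{XFX}.

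The main source of examples is due to Eppstein \cite{Epp}. Let $A$ be an arrangement of lines or pseudolines in the projective plane that is simplicial, meaning that all its regions are triangles. If $A$ is lifted to the sphere, then the adjacency graph $C_A$ of its regions is a cubic partial cube. The arrangements listed by Gr\"unbaum \cite{Gru} give ten infinite families in this way, the prisms among them, and more arrangements were found later \cite{Ber,Cun}. Eppstein also obtained a few cubic partial cubes that are not of the form $C_A$ by gluing two zonotopal tilings. He proved that the gluing succeeds if the overlay of the tilings is again a zonotopal tiling. Among the questions he left open are the following.
\begin{enumerate}
\item Are there infinitely many cubic partial cubes that are not of the form $C_A$ for a simplicial line or pseudoline arrangement $A$?
\item Can the gluing produce a partial cube when the overlay is not a zonotopal tiling?
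\end{enumerate}
A negative answer to the first question would reduce the classification of cubic partial cubes, up to finitely many exceptions, to that of simplicial pseudoline arrangements. To our knowledge, only finitely many exceptions have been found so far.

Our approach comes from the proof by Marc \cite{Marc} that a finite partial cube of minimum degree at least 3 has girth at most 6. His key observation is that two edges which change the same coordinate are always joined by a traverse, a chain of isometric cycles with geodesic sides. He used it to show that certain partial cubes do not exist. We use it in the opposite direction, since the existence of such chains also certifies that a graph is a partial cube. For an arrangement of circles on the sphere, a traverse can usually be found by walking along one circle, and this does not require the circles to be great circles.

The main result is that the answer to the first question is yes. We take the arrangement formed by the sides and axes of a regular polygon of odd order, lift it to the sphere, and add one or two circles of latitude close to the equator. We determine exactly which of the natural choices of latitudes give a partial cube. We also show that the answer to the second question is no. Two ingredients besides traverses have earlier sources: enlarging a cubic partial cube by one coordinate is the method of \cite{BKL,KS}, and planar partial cubes were described by arrangements of closed curves in \cite{AK}.

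We close the section with notation and known facts. All graphs are finite and simple, and $d$ denotes the shortest path distance. A subgraph is \emph{isometric} if its own distance agrees with $d$. Edges $ab$ and $xy$ are in relation $\Theta$ if $d(a,x)+d(b,y)\neq d(a,y)+d(b,x)$. In every graph, opposite edges of an isometric even cycle are in relation $\Theta$, while two different edges of a shortest path are not. In a partial cube $\Theta$ is an equivalence relation, and two edges are related if and only if they change the same coordinate of an isometric embedding into a hypercube \cite{HIK,Win}. Deleting a $\Theta$-class leaves two components, which we call its \emph{halves}. In $C_A$, and more generally in the tope graph of an oriented matroid, the antipodal map exchanges the halves of every $\Theta$-class. In these graphs the two halves therefore have equal order.

A \emph{traverse} \cite{Marc} between two edges of a $\Theta$-class $F$ is a sequence of isometric cycles such that the two edges lie only on the first and only on the last cycle, respectively, consecutive cycles intersect in exactly one edge, which is in $F$, and all other pairs are disjoint. Moreover, the two paths that remain when the edges of $F$ are deleted from these cycles must be shortest paths. By \cite[Lemma 2.2]{Marc}, any two different edges in the same $\Theta$-class of a partial cube are joined by a traverse.

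\section{Results}

We first need a version of traverses for graphs that are not yet known to be partial cubes. A \emph{labeled graph} is a connected graph $G$ with a map $\lambda$ from $V(G)$ to the subsets of a finite set, such that $\lambda(u)\sd\lambda(v)$ has exactly one element for every edge $uv$. This element is the \emph{label} of $uv$. For all vertices $u,v$ we have
\begin{equation}\label{eq:lower}
d(u,v)\geq |\lambda(u)\sd\lambda(v)|,
\end{equation}
with equality if and only if $u$ and $v$ are joined by a walk with pairwise different labels. We call $\lambda$ \emph{isometric} if equality always holds. A cycle is \emph{symmetric} if its labels read $e_1,\ldots,e_m,e_1,\ldots,e_m$, where $e_1,\ldots,e_m$ are pairwise different.

\begin{defi}
A \emph{ladder} from an edge $f_0$ to an edge $f_n$ of a labeled graph consists of edges $f_0,\ldots,f_n$ and symmetric cycles $C_1,\ldots,C_n$ such that $f_{i-1}$ and $f_i$ are opposite edges of $C_i$ for every $i$. The ladder is \emph{straight} if, for $i\neq j$, the only label that occurs on both $C_i$ and $C_j$ is that of $f_0$. A labeled graph is \emph{zoned} if any two different edges with the same label are joined by a ladder.
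\end{defi}

Deleting $f_{i-1}$ and $f_i$ from $C_i$ leaves two paths, each of which uses every other label of $C_i$ once. These paths concatenate to two walks from the ends of $f_0$ to the ends of $f_n$, the \emph{sides} of the ladder. The ladder is straight if and only if no label is repeated on a side. The next lemma is the traverse lemma of \cite{Marc} together with its converse.

\begin{lem}\label{lem:criterion}
For a zoned graph $G$ the following are equivalent:
\begin{enumerate}
\item[(i)] $G$ is a partial cube;
\item[(ii)] $\lambda$ is isometric;
\item[(iii)] any two different edges with the same label are joined by a straight ladder.
\end{enumerate}
If these conditions hold, then the $\Theta$-classes of $G$ are the sets of edges with a common label.
\end{lem}

\begin{proof}
Assume (i). By \eqref{eq:lower}, symmetric cycles are isometric, so their opposite edges are in relation $\Theta$. Since $G$ is zoned and $\Theta$ is transitive, any two edges with the same label are in relation $\Theta$. Hence no shortest path repeats a label, and (ii) follows. Conversely, (ii) implies (i) and the last assertion.

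Assume (ii). Isometric cycles are then symmetric, and shortest paths do not repeat labels. Thus every traverse is a straight ladder, and (iii) follows from \cite[Lemma 2.2]{Marc}.

Finally, assume (iii), and suppose that some shortest path repeats a label $e$. It has a subpath $u_1v_1\ldots v_2u_2$ in which exactly the first and the last edge have label $e$. Take a straight ladder between these two edges. Its sides do not use the label $e$, and $e\notin\lambda(u_1)\sd\lambda(u_2)$, so the side that starts in $u_1$ ends in $u_2$. Therefore
$$d(u_1,u_2)=|\lambda(u_1)\sd\lambda(u_2)|=|\lambda(v_1)\sd\lambda(v_2)|\leq d(v_1,v_2)=d(u_1,u_2)-2.$$
This contradiction proves (ii).
\end{proof}

As a first application we treat Eppstein's gluing. A \emph{zonotopal tiling} $T$ of a centrally symmetric convex polygon $P$ is an edge-to-edge tiling of $P$ by centrally symmetric, strictly convex polygons with sides of length one. We recall its standard description, see \cite{Epp} and \cite[Section 2.2]{OM}. Put a corner of $P$ at the origin, and let $v_1,\ldots,v_n$ be the consecutive unit edge vectors along the boundary of $P$ from the origin to the opposite corner. Let $E=\{1,\ldots,n\}$. Starting from the $e$-th of these edges and repeatedly passing to the opposite edge of a tile, we obtain the \emph{zone} $e$, which cuts $P$ into two parts. Two zones share one tile if their vectors differ, and none otherwise.

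We identify a vertex of $T$ with the set $X\subseteq E$ of zones that separate it from the origin. Its position is $\sum_{e\in X}v_e$. The corners of $P$ are the sets $\{e:\ \ell(v_e)>0\}$, where $\ell$ is a linear functional that vanishes on no $v_e$. Call a maximal set of indices with equal vectors a \emph{block}. Since the zones of a block do not cross, every vertex of $T$ meets every block in an initial segment.

Let $T$ and $T'$ be zonotopal tilings of $P$. The \emph{glued graph} $G(T,T')$ is obtained from disjoint copies of $T$ and of the reflection of $T'$ in the center of $P$, by joining the two copies of each corner of $P$ with an edge. Eppstein \cite{Epp} proved that $G(T,T')$ is a cubic partial cube if both tilings are dual to simplicial pseudoline arrangements that include the line at infinity, and their overlay is a zonotopal tiling. The condition on the overlay cannot be weakened.

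\begin{prop}\label{prop:glue}
If $G(T,T')$ is a partial cube, then the overlay of $T$ and $T'$ is a zonotopal tiling. Moreover, any two halves that belong to different $\Theta$-classes of $G(T,T')$ intersect.
\end{prop}

\begin{proof}
Put $\lambda(X)=X$ for a vertex $X$ of $T$, and give the reflection of a vertex $Y$ of $T'$ the set $(E\setminus Y)\cup\{\infty\}$. This makes $G(T,T')$ a labeled graph in which the added edges have label $\infty$ and the tiles are symmetric cycles.

A side of $P$ runs from a corner $C$ to a corner $C\cup D$, where $D=\{e_1<\cdots<e_r\}$ is a block. Its labels read $e_1,\ldots,e_r$ in $T$, and $e_r,\ldots,e_1$ in the reflection of $T'$. Together with two added edges, the two copies of this side form a symmetric cycle with labels $e_1,\ldots,e_r,\infty,e_1,\ldots,e_r,\infty$. It follows that $G(T,T')$ is zoned, so $\lambda$ is isometric by Lemma \ref{lem:criterion}. It also follows that any two labels occur on a common symmetric cycle, which proves the second assertion.

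Let $X$ be a vertex of $T$ and $Y$ a vertex of $T'$. A shortest path from $X$ to the reflection of $Y$ passes through a corner $C$ and repeats no label. The elements of $X\setminus Y$ belong to the sets of both its ends, so they belong to $C$. The elements of $Y\setminus X$ belong to neither, so they do not belong to $C$. Hence there is a linear functional $\ell$ such that
\begin{equation}\label{eq:sep}
\ell(v_g)>0 \text{ for } g\in X\setminus Y \qquad\text{and}\qquad \ell(v_g)<0 \text{ for } g\in Y\setminus X.
\end{equation}
For pairwise different vectors, this is the strong separation of Leclerc and Zelevinsky \cite{LZ}.

Regard the edges of both tilings as edges of the cube $[0,1]^E$, drawn in the plane by the map $p(\xi)=\sum_g\xi_gv_g$. Let $\xi$ be a point on an edge of $T$ in zone $e$, let $\zeta$ be a point on an edge of $T'$ in zone $f$, and assume that $p(\xi)=p(\zeta)$. Choose the end $X$ of the first edge so that $e\in X$ if and only if $\xi_e>\zeta_e$. Choose the end $Y$ of the second edge so that $f\in Y$ if and only if $\zeta_f>\xi_f$. Then $\xi_g>\zeta_g$ implies $g\in X\setminus Y$, and $\xi_g<\zeta_g$ implies $g\in Y\setminus X$. With $\ell$ as in \eqref{eq:sep}, every index $g$ with $\xi_g\neq\zeta_g$ contributes a positive term to
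$$\sum_{g\in E}(\xi_g-\zeta_g)\,\ell(v_g)=\ell(p(\xi)-p(\zeta))=0.$$
Thus $\xi=\zeta$.

Consequently the overlay is a drawing, without crossings, of a subgraph of the cube. Its bounded faces are the convex polygons $\tau\cap\tau'$ with nonempty interior, where $\tau$ and $\tau'$ are tiles of $T$ and $T'$. The boundary of such a face is a cycle of the cube, so it passes each coordinate equally often in both directions. Every side of the face therefore has a parallel side of equal length, and the face is centrally symmetric. Each side consists of whole edges and is contained in a side of $\tau$ or $\tau'$, so it is a single edge. Hence the overlay is a zonotopal tiling.
\end{proof}

This answers the second question. It also rules out the candidates suggested in \cite{Epp} for the first one. These are obtained by gluing the tilings of an infinite family of arrangements with $3k+1$ pseudolines to rotated copies of themselves. Eppstein notes that their overlays are not zonotopal tilings, so by Proposition \ref{prop:glue} the glued graphs are not partial cubes.

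We turn to a different construction. An \emph{arrangement of circles} is a finite set $\A$ of circles on the unit sphere, no two of which are tangent. Its \emph{vertices} are the points that lie on at least two circles. They divide the circles into \emph{arcs}, and the circles divide the sphere into \emph{regions}. We call $\A$ \emph{simplicial} if every region is a triangle, that is, a disc bounded by three arcs of three different circles. In this case the graph $G(\A)$ has the regions as its vertices, and has one edge for each arc, joining the regions on its two sides. It is a connected, planar, cubic graph.

Choose a positive side of every circle, and let $\lambda$ assign to a region the set of circles that have it on their positive side. The label of an edge of $G(\A)$ is then the circle that contains its arc. Circles through a common vertex cross there, so the regions around a vertex form a symmetric cycle. Now let $x$ and $y$ be interior points of two different arcs of a circle $c$, and let $\gamma$ be one of the two curves on $c$ from $x$ to $y$. The cycles around the vertices on $\gamma$ form a ladder between the two corresponding edges. Thus $G(\A)$ is zoned. Call $\gamma$ \emph{good} if it meets every other circle of $\A$ at most once. The ladder of a good curve is straight.

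Among great circles, the shorter of the two curves is always good. The next lemma shows that straight ladders still exist after certain small circles are added, although they may have to take another route.

\begin{lem}\label{lem:belt}
Let $0<\eta<1$, and let $B$ be the open belt of the sphere given by $|z|<\eta$, with upper and lower boundary circles $c_+$ and $c_-$. Let $\A_0$ be a set of at least two great circles, each of which crosses $c_+$ and $c_-$, and no two of which meet in $B$. Let $\A$ be $\A_0\cup\{c_+\}$ or $\A_0\cup\{c_+,c_-\}$. If $\A$ is simplicial, then $G(\A)$ is a partial cube.
\end{lem}

\begin{proof}
Let $K$ be the closed cap $z\geq\eta$. Two circles of $\A_0$ meet in a pair of antipodal points outside $B$. Hence
\begin{equation}\label{eq:cap}
\text{any two circles of $\A_0$ have a common point in $K$.}
\end{equation}
Let $x$ and $y$ be interior points of two different arcs of a circle $c\in\A$, chosen so that $y\neq-x$. By Lemma \ref{lem:criterion}, it is enough to find a straight ladder between the corresponding edges.

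First let $c=c_+$; the case $c=c_-$ is symmetric. Suppose that neither of the two curves on $c$ from $x$ to $y$ is good. Then one of them is met twice by some $a\in\A_0$, and the other is met twice by some $b\in\A_0$, where necessarily $a\neq b$. Central projection to the plane $z=1$ maps $K$ to a disc, and maps $a\cap K$ and $b\cap K$ to chords of this disc. These chords lie strictly on different sides of the chord that joins the images of $x$ and $y$. This contradicts \eqref{eq:cap}.

Now let $c\in\A_0$, and assume that one of the two points, say $x$, lies above $c_+$. We claim that the shorter curve $\gamma$ from $x$ to $y$ is good. It contains no antipodal pair, so it meets every other great circle at most once. Since $K$ is spherically convex, $\gamma\cap K$ is an initial part of $\gamma$, so $\gamma$ meets $c_+$ at most once. If $\gamma$ met $c_-$ twice, it would contain one of the two parts into which $c_-$ divides $c$. This is impossible, because the lower part contains $-x$ and the upper part is longer than a half-circle. The claim follows. The same argument applies if $c_-\in\A$ and one of the points lies below $c_-$.

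Two cases remain. In the first, $c_-\notin\A$ and both points lie below $c_+$. Let $\gamma$ be the curve on $c$ from $x$ to $y$ that avoids $K$; it may be the longer one. It does not meet $c_+$. By \eqref{eq:cap}, it misses one of the two points that $c$ shares with any other circle of $\A_0$. Thus $\gamma$ is good.

In the second, $c_-\in\A$ and both points lie in $B$. As $B$ contains no vertex, the arcs of $x$ and $y$ are the two components of $c\cap B$. The equator avoids $c_+$, $c_-$ and all vertices, and it crosses every circle of $\A_0$ in two antipodal points. Hence the regions along the equator form a symmetric cycle, in which the two given edges are opposite. This single cycle is a straight ladder.
\end{proof}

It remains to find arrangements that stay simplicial when the boundary of such a belt is added. Describe a point $(x,y,z)$ of the sphere, other than the poles $N$ and $S$, by its longitude $\varphi$ and its \emph{height} $h=z/\sqrt{x^2+y^2}$. Let $k\geq3$, and let $\mathcal R_k$ consist of the following $2k$ great circles:
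\begin{itemize}
\item the $k$ circles through the poles that are formed by the $2k$ meridians $\varphi=j\pi/k$, $0\leq j<2k$;
\item the $k$ circles $s_i$ with equations $h=\cos(\varphi-2\pi i/k)$, $0\leq i<k$.
\end{itemize}
Central projection to the plane $z=1$ turns these circles into the axes and the sides of a regular $k$-gon, so $\mathcal R_k$ is the lift of the arrangement called $R(2k)$ in \cite{Epp}. Put $h_m=\cos(m\pi/k)$ for $0\leq m\leq k$, and let $c_m$ be the circle of latitude at height $h_m$. For $M\subseteq\{1,\ldots,k-1\}$ define
$$\A(k,M)=\mathcal R_k\cup\{c_m:\ m\in M\},\qquad G(k,M)=G(\A(k,M)).$$
An example is shown in Figure \ref{fig:five}.

\begin{figure}[h]
\centering
\begin{tikzpicture}[xscale=0.95,yscale=0.7]
\fill[black!12] (0,-2) rectangle (10,-3);
\foreach \p in {0,...,10} \draw (\p,0.8)--(\p,-5.8);
\foreach \p in {0,2,4,6,8}{
  \draw (\p,0)--(\p+1,-1)--(\p,-2)--(\p+1,-3)--(\p,-4)--(\p+1,-5);
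  \draw (\p+2,0)--(\p+1,-1)--(\p+2,-2)--(\p+1,-3)--(\p+2,-4)--(\p+1,-5);
}
\draw[very thick] (0,-2)--(10,-2) node[right] {$c_2$};
\draw[very thick] (0,-3)--(10,-3) node[right] {$c_3$};
\foreach \m in {0,...,5} \node[left] at (0,-\m) {$h_{\m}$};
\node at (5,1.3) {$N$};
\node at (5,-6.3) {$S$};
\end{tikzpicture}
\caption{A schematic drawing of $\A(5,\{2,3\})$ with the belt shaded. The left and right borders are identified, and all vertical lines meet in the poles.}
\label{fig:five}
\end{figure}

\begin{lem}\label{lem:triangles}
The vertices of $\mathcal R_k$ other than the poles have heights $h_0,\ldots,h_k$, and each of these heights occurs. The arrangement $\A(k,M)$ is simplicial and has $2k(k+1+|M|)$ regions. If $m$ is the smallest element of $M$, then exactly $2k(m+1)$ regions lie above $c_m$.
\end{lem}

\begin{proof}
Consider the sector $j\pi/k\leq\varphi\leq(j+1)\pi/k$. On it, the argument $\varphi-2\pi i/k$ in the equation of $s_i$ runs from $t\pi/k$ to $(t+1)\pi/k$, where $t=j-2i$. As $i$ varies, $t$ takes every residue modulo $2k$ of the parity of $j$ exactly once. Let $0\leq m<k$. If $t\equiv m$, then $s_i$ descends strictly from height $h_m$ to height $h_{m+1}$. If $t\equiv-m-1$, then it ascends strictly from $h_{m+1}$ to $h_m$. Exactly one of $m$ and $-m-1$ has the parity of $j$.

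Hence the circles $s_i$ form a zigzag path $P_0P_1\ldots P_k$ in the sector. The point $P_m$ has height $h_m$; it lies on the meridian $\varphi=j\pi/k$ if $m\equiv j\pmod 2$, and on the other bounding meridian otherwise. This proves the first assertion. The zigzag divides the sector into the $k+1$ triangles
$$NP_0P_1,\qquad P_{m-1}P_mP_{m+1}\quad(1\leq m\leq k-1),\qquad P_{k-1}P_kS.$$

For $1\leq m\leq k-1$ we have $|h_m|<1$, so $c_m$ meets every circle of $\mathcal R_k$ in two points and is tangent to none. Within the sector, it runs from $P_m$ to an interior point of the side $P_{m-1}P_{m+1}$. It divides $P_{m-1}P_mP_{m+1}$ into two triangles and enters no other triangle. Thus every sector consists of $k+1+|M|$ triangles. If $m=\min M$, then $m+1$ of them lie above $c_m$. There are $2k$ sectors, and the lemma follows.
\end{proof}

We can now decide which of the cubic graphs $G(k,M)$ are partial cubes.

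\begin{thm}\label{thm:main}
Let $k\geq3$ and $M\subseteq\{1,\ldots,k-1\}$. The planar cubic graph $G(k,M)$ is a partial cube if and only if $M\subseteq\{\lfloor k/2\rfloor,\lceil k/2\rceil\}$. If, in addition, $k$ is odd and $M\neq\emptyset$, then $G(k,M)$ is not the tope graph of an oriented matroid, and it is not isomorphic to $C_A$ for any line or pseudoline arrangement $A$.
\end{thm}

\begin{proof}
The antipodal map preserves $\mathcal R_k$ and exchanges $c_m$ with $c_{k-m}$. We may therefore replace $M$ by $\{k-m:\ m\in M\}$ whenever this is convenient.

Assume that $M\subseteq\{\lfloor k/2\rfloor,\lceil k/2\rceil\}$. If $M$ is empty or $k$ is even, then all circles are great circles. Every curve shorter than a half-circle is then good, and Lemma \ref{lem:criterion} applies. Let $k$ be odd and $M\neq\emptyset$. We may assume that $m=(k-1)/2$ belongs to $M$. Since $h_{m+1}=-h_m$, the circles $c_m$ and $c_{m+1}$ bound a belt that is symmetric about the equator. By Lemma \ref{lem:triangles}, the open belt contains no vertex of $\mathcal R_k$, and $\A(k,M)$ is simplicial. Lemma \ref{lem:belt} shows that $G(k,M)$ is a partial cube.

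In this last case the edges with label $c_m$ form a $\Theta$-class, by Lemma \ref{lem:criterion}. By Lemma \ref{lem:triangles}, its halves have orders
$$k(k+1)\qquad\text{and}\qquad k(k+1)+2k|M|.$$
These numbers are different, which proves the second assertion.

Finally, assume that $M\not\subseteq\{\lfloor k/2\rfloor,\lceil k/2\rceil\}$. We may assume that some $m\in M$ satisfies $m+1\leq k/2$, so that $h_m>h_{m+1}\geq0$. Let $Q$ be a vertex of $\mathcal R_k$ of height $h_{m+1}$, and let $a,b\in\mathcal R_k$ be two circles through it. Their common points $Q$ and $-Q$ both lie below $c_m$. Choose a point of $a$ and a point of $b$ above $c_m$, and join them by a shortest spherical curve $\sigma$. The cap above $c_m$ is convex, so $\sigma$ stays in it, and $\sigma$ meets $a\cup b$ only in its endpoints. Thus $\sigma$ runs across one of the four lunes $L$ formed by $a$ and $b$, and separates its corners $Q$ and $-Q$.

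Take a region in $L$ incident with $Q$ and a region in $L$ incident with $-Q$. They lie on the same side of each of $a$, $b$ and $c_m$. However, a path between them must leave $L$ or pass above $c_m$, so it uses one of these three labels at least twice. Hence $\lambda$ is not isometric, and by Lemma \ref{lem:criterion} the graph $G(k,M)$ is not a partial cube.
\end{proof}

\begin{cor}\label{cor:infinite}
For every odd $k\geq3$ there are planar cubic partial cubes of orders $2k(k+2)$ and $2k(k+3)$ that are not of the form $C_A$ for a simplicial line or pseudoline arrangement $A$. The second of them is not a glued graph $G(T,T')$ either.
\end{cor}

\begin{proof}
Let $m=(k-1)/2$, and apply Theorem \ref{thm:main} and Lemma \ref{lem:triangles} to $M=\{m\}$ and $M=\{m,m+1\}$. In the second graph, the half above $c_m$ and the half below $c_{m+1}$ are disjoint. By Proposition \ref{prop:glue}, this does not happen in a glued graph that is a partial cube.
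\end{proof}

The two graphs of Corollary \ref{cor:infinite} have $2k+1$ and $2k+2$ $\Theta$-classes. They arise from $C_{R(2k)}$ by one and two expansions, so in the language of \cite{KS} they belong to its tribe. For $k=3$ they are expansions of the permutahedron, of orders 30 and 36. Small cases of this kind were examined in \cite{BKL,KS}, and we do not claim that the first members of the two families are new.

The corollary extends to every degree $r\geq3$. The Cartesian product of one of our graphs with a hypercube of dimension $r-3$ is an $r$-regular partial cube that still has a $\Theta$-class with unequal halves, so it is not a tope graph of an oriented matroid.

Eppstein also asked whether his gluing can be applied to infinitely many pairs of different tilings. We do not decide this. By Proposition \ref{prop:glue}, it depends only on whether infinitely many such pairs have a zonotopal overlay, and by Corollary \ref{cor:infinite}, gluing misses infinitely many cubic partial cubes in either case.

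\end{document}
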